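\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{cns}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\rh}{\rho}
\newcommand{\om}{\omega}
\newcommand{\Ld}{\Lambda}
\newcommand{\Dt}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\Nz}{{\mathbb{Z}}_{\geq 0}}
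\newcommand{\tsr}{{\mathrm{tsr}}}
\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Cr}{C^*_{\mathrm{r}}}
\newcommand{\SM}{\setminus}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[The Rokhlin property and stable rank one]{Crossed products by
Rokhlin automorphisms do not preserve stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a simple separable unital C*-algebra with stable rank one,
and an automorphism of it with the Rokhlin property,
whose crossed product is simple and stably finite
but has stable rank two.
Even cancellation of projections fails.
This solves a problem of Archey, Buck, and Phillips
in the most restrictive form in which they posed it.
More generally,
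every countable group $G$ which is not locally finite
has a pointwise outer action on a simple unital C*-algebra $D$
with stable rank one
such that, for every compact $G$-space~$X$,
the reduced crossed product of $C (X, D)$ fails to have cancellation.
We also obtain an automorphism of a simple unital C*-algebra
whose powers do not form a pseudoperiodic set,
and orbit breaking subalgebras which are not centrally large.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Stable rank one is a very robust property of simple transformation group
C*-algebras.
Putnam~\cite{Pt} proved it for minimal homeomorphisms of the Cantor set.
Alboiu and Lutley~\cite{AL},
using the work of Archey and Phillips~\cite{ArPh} on large subalgebras,
proved it for all minimal homeomorphisms
of infinite compact metric spaces,
and Li and Niu~\cite{LN} proved it for all free minimal actions of~$\Z^d$.
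The last two theorems need no assumption on dimension,
and they cover crossed products which do not have strict comparison.

For an automorphism $\af$ of a noncommutative unital C*-algebra~$A$,
Rieffel's estimate (Theorem~7.1 of~\cite{Rf}) is
\begin{equation}\label{Eq_Rieffel}
\tsr \bigl( C^* (\Z, A, \af) \bigr) \leq \tsr (A) + 1.
\end{equation}
One expects that the extra dimension disappears
when $\af$ is sufficiently free,
and there are many theorems of this kind.
Osaka and Phillips~\cite{OP1} proved one
for automorphisms with the tracial Rokhlin property,
when $A$ is simple, has stable rank one and real rank zero,
and has the order on projections determined by traces.
Archey, Buck, and Phillips (Theorem~4.8 of~\cite{ABP})
proved one for automorphisms of $C (X, D)$
lying over a minimal homeomorphism of the Cantor set,
when $D$ is simple with stable rank one
and one of several conditions implying ``pseudoperiodicity'' holds.
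More recently, the case in which $D$ is pure was treated in~\cite{ABMPS},
and Elliott, Li, Niu, and Wang~\cite{ELNW} obtained stable rank one
for crossed products by actions with a weak Rokhlin property,
allowing coefficient algebras with nonzero finite radius of comparison.
Each of these results has a hypothesis which makes it possible
to compare small positive elements.
For finite groups no such hypothesis is needed:
the Rokhlin property alone ensures that stable rank one
passes to the crossed product~\cite{OP2}.

Problem~7.1 of~\cite{ABP} asks whether the same is true for~$\Z$.
It asks whether a simple crossed product $C^* (\Z, A, \af)$
has stable rank one
whenever $A$ is unital with stable rank one
and $\af$ has finite Rokhlin dimension with commuting towers
in the sense of~\cite{HWZ}.
As noted there, the problem was open even for simple~$A$
and automorphisms with the Rokhlin property.
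We show that the answer is no, already in this case.

\begin{thm}\label{T_Z}
There are a simple separable unital C*-algebra~$D$ with stable rank one
and an automorphism $\bt$ of~$D$ with the Rokhlin property
such that $C^* (\Z, D, \bt)$ is simple and stably finite,
does not have cancellation of projections,
and has stable rank two.
\end{thm}

Thus~(\ref{Eq_Rieffel}) is sharp even for Rokhlin automorphisms
of simple C*-algebras.
The phenomenon is not special to~$\Z$,
and it cannot be removed by adding any amount of commutative dynamics.

\begin{thm}\label{T_Main}
Let $G$ be a countable group which is not locally finite,
and let $\Om_1, \Om_2, \ldots$ be nonempty finite $G$-sets.
Then there are a simple separable unital C*-algebra~$D$,
with stable rank one, Property~(SP), and a tracial state,
and an action $\bt \colon G \to \Aut (D)$,
such that:
\begin{enumerate}
\item\label{I_Outer}
$\bt_g$ is outer for all $g \in G \SM \{ 1 \}$.
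\item\label{I_Towers}
There are subalgebras $D_1 \subset D_2 \subset \cdots$
with dense union in~$D$,
and for $n \in \N$ there is an equivariant unital homomorphism
$C (\Om_n) \to D$ whose range commutes with~$D_n$.
\item\label{I_Thin}
There is a nonzero projection $p \in D$
such that $1 \not\precsim_D \bigoplus_{g \in F} \bt_g (p)$
for every finite set $F \subset G$.
\item\label{I_Canc}
Let $G$ act on a nonempty compact Hausdorff space~$X$,
and let $\af$ be the diagonal action on $C (X, D) = C (X) \otimes D$.
Then $\Cr \bigl( G, \, C (X, D), \, \af \bigr)$
does not have cancellation of projections.
In particular, it does not have stable rank one.
\end{enumerate}
\end{thm}

Part~(\ref{I_Thin}) also answers Question~7.4 of~\cite{ABP},
on the existence of a simple unital C*-algebra
whose automorphism group is not pseudoperiodic.
We do not know whether $D$ can be chosen to be nuclear.

The algebra $D$ contains projections $p^{+}$ and $p^{-}$
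which become equivalent in the crossed product
after the same projection is added to both.
One may think of particles moving along the Cayley graph of~$G$,
with $\bt_g (p^{+})$ and $\bt_g (p^{-})$ recording those which are created
and absorbed at~$g$.
An equivalence of $p^{-}$ and $p^{+}$ in the crossed product
would force $p^{-}$ to be dominated in~$D$
by finitely many translates of~$p^{+}$.
To prevent this, we represent $D$ approximately on vector bundles,
in such a way that one particle travels a very long distance,
while the nearby translates of $p^{+}$ have a sum
with nonzero Euler class.

The difficulty is that $D$ must be simple and have stable rank one.
The usual way to arrange both is to add point evaluations.
But a fixed proportion of point evaluations
puts a fixed proportion of trivial bundles
into every translate of $p^{+}$,
and enough translates then dominate the identity.
We therefore use two different kinds of evaluations.
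Those which give simplicity must occupy a fixed proportion of the space.
We twist them by line bundles which are independent
for different elements of~$G$,
and which are placed in a region where the particles are absent.
Those which give stable rank one must be untwisted,
but their proportion can be arbitrarily small,
since the inequality $\| x - v | x | \| \leq \ep$, for a unitary~$v$,
involves no constant depending on this proportion.

The use of Chern classes and of diagonal maps with few point evaluations
is due to Villadsen~\cite{V1},
who also introduced twisted point evaluations~\cite{V2}.
Sums of independent line bundles which do not dominate a trivial bundle
are central to R{\o}rdam's constructions in~\cite{Rr2} and~\cite{Rr3}.
The nilpotence argument in Lemma~\ref{L_Amplify}
is a version of that of R{\o}rdam~\cite{Rr1}
and of Elliott, Ho, and Toms~\cite{EHT}.
Building an algebra by imposing countably many conditions one at a time
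is familiar from model theory; see~\cite{FHL}.

Section~\ref{Sec_Prelim} contains a lemma on crossed products
and a lemma on vector bundles.
In Section~\ref{Sec_Cond} we define the algebra~$D$
by generators and conditions.
Section~\ref{Sec_Models} is the main part of the paper:
we construct homomorphisms to homogeneous algebras
which satisfy any finite number of the conditions
and carry the obstruction.
In Section~\ref{Sec_D} we deduce the properties of~$D$,
and in Section~\ref{Sec_CP} those of the crossed products.
Section~\ref{Sec_Qs} contains some open problems.

We write $a \precsim_A b$ for Cuntz subequivalence over~$A$.
For projections this is Murray-von Neumann subequivalence.
We use repeatedly the fact that if $p, q_1, q_2, \ldots, q_m$
are projections in~$A$,
then $p \precsim_A \bigoplus_{j = 1}^m q_j$
if and only if there are $a_1, a_2, \ldots, a_m \in A$ with
\begin{equation}\label{Eq_Subeq}
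\Bigl\| p - \sum_{j = 1}^m a_j^* q_j a_j \Bigr\| < 1.
\end{equation}
All homomorphisms and representations are unital
unless we say otherwise.

\section{Preliminaries on crossed products and vector
 bundles}\label{Sec_Prelim}

For an action of a discrete group $G$ on a unital C*-algebra~$A$,
we write $u_g$ for the standard unitaries in the reduced crossed product.

\begin{lem}\label{L_Translates}
Let $\af \colon G \to \Aut (A)$ be an action of a discrete group
on a unital C*-algebra,
and let $p, q \in A$ be projections.
If $p$ is subequivalent to $q$ in $\Cr (G, A, \af)$,
then there is a finite set $F \subset G$ such that
$p \precsim_A \bigoplus_{g \in F} \af_g (q)$.
\end{lem}

\begin{proof}
There is a finite sum $y = \sum_{g \in F} u_g^* a_g$,
with $a_g \in A$,
such that $\| p - y^* q y \| < 1$.
The standard conditional expectation
sends $y^* q y$ to $\sum_{g \in F} a_g^* \af_g (q) a_g$.
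Now use~(\ref{Eq_Subeq}).
\end{proof}

Let $Y$ be a connected finite complex.
We identify $K_0 (C (Y, M_N))$ with $K^0 (Y)$,
and projections with the corresponding vector bundles.

\begin{dfn}\label{D_Obstructed}
For $\xi \in K^0 (Y)$,
let $\deg (\xi)$ be the largest $j \in \Nz$
such that the Chern class $c_j (\xi) \in H^{2 j} (Y; \Q)$ is nonzero.
We say that $\xi$ is \emph{obstructed} if $\deg (\xi) > \rank (\xi)$.
\end{dfn}

An obstructed class is not the class of a vector bundle.

\begin{lem}\label{L_Amplify}
Let $Y$ be a connected finite complex,
let $M = C (Y, M_N)$,
and let $\xi \in K_0 (M)$ be obstructed.
Let $q \in M$ be a projection, let $x \in q M q$, and let $\ep > 0$.
Then there are a connected finite complex~$Y'$,
an algebra $M' = C (Y', M_{N'})$,
an injective homomorphism $\ph \colon M \to M'$,
and a unitary $v$ of $\ph (q) M' \ph (q)$,
such that $\ph_* (\xi)$ is obstructed and
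$\bigl\| \ph (x) - v | \ph (x) | \bigr\| \leq \ep$.
\end{lem}

\begin{proof}
If $q = 0$ or $x$ is invertible in $q M q$, take $\ph = \id_M$.
Otherwise,
there is $y_0 \in Y$ such that $x (y_0)$ is not invertible
in $q (y_0) M_N q (y_0)$.
Choose an integer $k > N | \rank (\xi) |$,
set $Y' = Y^k$ and $N' = (k + N) N$,
and define
\[
\ph (a) (y_1, y_2, \ldots, y_k)
 = \diag \bigl( a (y_1), \, a (y_2), \, \ldots, \, a (y_k), \,
     a (y_0), \, \ldots, \, a (y_0) \bigr),
\]
with $a (y_0)$ repeated $N$ times.
By the Whitney and K\"{u}nneth formulas,
$\deg (\ph_* (\xi)) = k \deg (\xi)$.
Therefore
\[
\deg (\ph_* (\xi))
 \geq k \, \rank (\xi) + k
 > (k + N) \, \rank (\xi)
 = \rank (\ph_* (\xi)).
\]

We claim that $\ph (x)$ is a limit of invertible elements
of $\ph (q) M' \ph (q)$.
Multiplying on the left by a unitary of this corner,
we may replace each block $x (y_0)$ with $| x (y_0) |$.
Each of these $N$ blocks has nonzero kernel.
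So the resulting element is the direct sum
of a constant positive element,
which is a limit of invertible elements of its corner,
and an element
\[
z = 0 \oplus x_1 \oplus x_2 \oplus \cdots \oplus x_k.
\]
Here $z$ is written with respect to projections $q_0, q_1, \ldots, q_k$,
with $q_0$ constant of rank~$N$,
and with $q_j$ and $x_j$ the $j$-th blocks of $\ph (q)$ and $\ph (x)$.

For $j \geq 1$, the bundle $q_j$ is contained in a trivial bundle
of rank~$N$,
so $q_j$ is equivalent to a subprojection of~$q_0$.
Set $f_j = q_0 + q_1 + \cdots + q_j$.
Let $s_j$ be a selfadjoint unitary of $f_k M' f_k$
which exchanges $q_j$ with this subprojection
and is the identity on the orthogonal complement of both.
Set $s = s_1 s_2 \cdots s_k$.
Then $s$ maps the range of $q_j$ into that of $f_{j - 1}$.
Thus $s z f_j = f_{j - 1} s z f_j$ for $j \geq 1$,
and $s z f_0 = 0$.
So $s z$ is nilpotent,
and $z + \delta s^* = s^* (s z + \delta)$ is invertible
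for all $\delta > 0$.
The claim follows.

Now take $v = y | y |^{-1}$,
for an invertible element $y$ of the corner
which is close enough to $\ph (x)$.
\end{proof}

\section{Generators and conditions}\label{Sec_Cond}

\begin{cnv}\label{C_Std}
From now on,
$G$ and $\Om_1, \Om_2, \ldots$ are as in Theorem~\ref{T_Main}.
We fix a finite symmetric set $S \subset G \SM \{ 1 \}$
which generates an infinite subgroup~$G_0$.
We also fix a continuous function $f \colon [0, \infty) \to [0, 1]$
which is $0$ on $\bigl[ 0, \frac{1}{4} \bigr]$
and $1$ on $\bigl[ \frac{1}{2}, \infty \bigr)$.
A \emph{site} is a pair $(n, g) \in \Nz \times G$,
and its \emph{level} is~$n$.
The group acts on sites by $h (n, g) = (n, h g)$.
\end{cnv}

\begin{dfn}\label{D_U}
Let $U$ be the universal unital C*-algebra on the following generators.
\begin{itemize}
\item
At each site $(0, g)$:
projections $r_g$ and $q_{g, s}$, for $s \in S$.
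\item
At each site $(n, g)$ with $n \geq 1$:
a unitary $v_{n, g}$, a projection $c_{n, g}$,
and contractions $w_{n, g, j}$, for $j \in \N$.
\item
For $n \in \N$ and $t \in \Om_n$:
a projection $e_{n, t}$, which is not attached to a site.
\end{itemize}
The relations are:
\begin{enumerate}
\item\label{I_U_Flow}
For each $g \in G$,
each of the families $(q_{g, s})_{s \in S}$
and $(q_{g s^{-1}, s})_{s \in S}$
consists of mutually orthogonal subprojections of~$r_g$.
\item\label{I_U_Tower}
For each $n \in \N$, we have $\sum_{t \in \Om_n} e_{n, t} = 1$,
and each $e_{n, t}$ commutes with all $e_{k, t'}$
and with all generators at sites of level at most~$n$.
\end{enumerate}
Let $\gm \colon G \to \Aut (U)$ be the action such that $\gm_h$
replaces the index $g$ by $h g$ in the generators at sites,
and $\gm_h (e_{n, t}) = e_{n, h t}$.
Define projections
\begin{equation}\label{Eq_ppm}
p_g^{+} = r_g - \sum_{s \in S} q_{g s^{-1}, s}
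\andeqn
p_g^{-} = r_g - \sum_{s \in S} q_{g, s}.
\end{equation}
\end{dfn}

We think of $q_{g, s}$ as belonging to the edge from $g$ to~$g s$.
Note that $p_g^{\pm} = \gm_g (p_1^{\pm})$.

Fix a sequence $(x_n)_{n \in \N}$ in~$U$
in which every element of the $\Q [i]$-*-algebra
generated by the generators occurs infinitely often.
Inserting zeros as needed,
we assume that $x_n$ is given as a polynomial
in generators at sites of level less than~$n$,
their adjoints, and the $e_{k, t}$ with $k < n$.

Define finite sets $\Dt_n$ of sites of level less than~$n$ by induction.
The set $\Dt_n$ consists of the sites of the generators
which occur in~$x_n$,
together with all elements of $h \Dt_l$
for each of these sites $(l, h)$ with $l \geq 1$.
By induction,
\begin{equation}\label{Eq_Closed}
(l, h) \in g \Dt_n {\mbox{ and }} l \geq 1
\quad {\mbox{imply}} \quad h \Dt_l \subset g \Dt_n.
\end{equation}

We are going to choose numbers $m_n \in \Nz$.
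Once $m_n$ has been chosen,
the following definition makes sense at level~$n$.

\begin{dfn}\label{D_Cond}
Let $\ps$ be a homomorphism from $U$ to a unital C*-algebra,
let $n \in \N$, and let $g \in G$.
We say that $\ps$ \emph{satisfies the condition at $(n, g)$} if
\begin{equation}\label{Eq_CondSR}
\bigl\| \ps \bigl( \gm_g (x_n) - v_{n, g} \gm_g ( | x_n | ) \bigr) \bigr\|
 \leq \frac{1}{n}
\end{equation}
and, in case $m_n > 0$, also
\begin{equation}\label{Eq_CondFull}
\ps \bigl( \gm_g ( f ( | x_n | ) ) c_{n, g} \bigr) = \ps (c_{n, g})
\andeqn
\sum_{j = 1}^{m_n} \ps ( w_{n, g, j}^* c_{n, g} w_{n, g, j} ) = 1.
\end{equation}
There is no condition at a site of level~$0$.
If $\Ld$ is a set of sites,
we say that $\ps$ \emph{satisfies~$\Ld$}
if it satisfies the conditions at all sites in~$\Ld$.
\end{dfn}

Clearly $\ps$ satisfies $\Ld$
if and only if $\ps \circ \gm_g^{-1}$ satisfies $g \Ld$.

\begin{cns}\label{Cns_m}
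We choose $m_n$, together with auxiliary data, by induction on~$n$.
The conditions at the sites in $\Dt_n$ have already been defined.

Suppose that there is no finite dimensional representation $\pi$ of~$U$
which satisfies $\Dt_n$ and has $\| \pi (x_n) \| > \frac{1}{2}$.
Then set $m_n = \sm_n = 0$.

Otherwise, fix such a representation~$\pi_n$, on a Hilbert space~$H_n$.
Choose a finite set $W_n \subset G$
which contains $1$, and contains $\{ h \} \cup h S$
for every $(l, h) \in \Dt_n$.
Choose a finite set $\Gamma_n$
and a surjective function $\kp_n \colon G \to \Gamma_n$
such that, whenever $g \neq g'$ and $\kp_n (g) = \kp_n (g')$:
\begin{enumerate}
\item\label{I_Col_Far}
$g W_n \cap g' W_n = \varnothing$.
\item\label{I_Col_Perm}
$g$ and $g'$ induce the same permutation of $\Om_k$ for all $k < n$.
\end{enumerate}
To get~(\ref{I_Col_Far}),
color the graph, of bounded degree,
in which distinct $g$ and $g'$ are joined
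when $g W_n \cap g' W_n \neq \varnothing$.
A finite refinement of this coloring gives~(\ref{I_Col_Perm}).
Finally, set
\[
d_n = 2 \, \card (W_n) \dim (H_n),
\qquad
\sm_n = (d_n + 1) \, \card (\Gamma_n) \dim (H_n),
\]
and
\begin{equation}\label{Eq_mn}
m_n = (d_n + 1) \left( 1 + \sum_{k = 1}^{n} \sm_k
   \prod_{j = k}^{n - 1} \card (\Om_j) (1 + \sm_{j + 1}) \right).
\end{equation}
\end{cns}

\begin{dfn}\label{D_D}
For a finite set $\Ld$ of sites and $a \in U$,
let $\| a \|_{\Ld}$ be the supremum of $\| \pi (a) \|$
over all finite dimensional representations $\pi$ of~$U$
which satisfy~$\Ld$.
These C*-seminorms decrease as $\Ld$ increases,
so
\[
\| a \|_{*} = \inf_{\Ld} \| a \|_{\Ld}
\]
is a C*-seminorm on~$U$.
It is invariant under~$\gm$.
We let $D$ be the quotient of $U$ by the kernel of $\| \cdot \|_{*}$,
and we let $\bt \colon G \to \Aut (D)$ be the induced action.
\end{dfn}

The quotient norm on $D$ is $\| \cdot \|_{*}$,
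and the quotient map $U \to D$ satisfies the conditions at all sites.
If a homomorphism $\ps \colon U \to C (Y, M_N)$ satisfies~$\Ld$,
then so does its composition with any point evaluation,
whence
\begin{equation}\label{Eq_Dominated}
\| \ps (a) \| \leq \| a \|_{\Ld}
\end{equation}
for all $a \in U$.
We have not yet shown that there are any representations
satisfying~$\Ld$.
This is part of the next result.

\section{Homogeneous models}\label{Sec_Models}

This section is devoted to the proof of the following proposition.

\begin{prp}\label{P_Model}
Let $F \subset G$ be a finite set with $1 \in F$,
let $g_0 \in G_0 \SM F$,
and let $\Ld$ be a finite set of sites.
Then there are a connected finite complex~$Y$, $N \in \N$,
and a homomorphism $\ps \colon U \to C (Y, M_N)$
which satisfies~$\Ld$,
such that $\ps (p_{g_0}^{+}) \neq 0$ and
\[
\ps (p_1^{-}) \not\precsim_{C (Y, M_N)}
 \bigoplus_{h \in F} \ps (p_h^{+})
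   \oplus \bigoplus_{h \in F \SM \{ 1 \}} \ps (p_h^{-}).
\]
\end{prp}

\begin{proof}
By~(\ref{Eq_Closed}),
we may enlarge $\Ld$ so that $h \Dt_l \subset \Ld$
whenever $(l, h) \in \Ld$ and $l \geq 1$.
Choose $L \in \N$ at least as large as the level of every site in~$\Ld$.
For $n = 1, 2, \ldots, L$, set
\[
T_n = \Om_n \times \Om_{n + 1} \times \cdots \times \Om_L
\andeqn
\mu_n = \prod_{j = n + 1}^{L} (1 + \sm_j).
\]
We write elements of $T_n$ as $\om = (\om_n, \om_{n + 1}, \ldots, \om_L)$.
We will assign to each generator $z$ of~$U$ a value ${\overline{z}}$.

\smallskip

\emph{Step 1: The Hilbert space and the towers.}
For each $n \leq L$ with $m_n > 0$,
each $\kp \in \Gamma_n$, and each $\om \in T_n$,
take a copy $H_{n, \kp, \om}$ of
\[
H_n \otimes (\C^{d_n + 1})^{\oplus \mu_n}.
\]
Let $H$ be the direct sum of all these spaces and one further copy of~$\C$.
Let $P_{*}$ be the projection on the last summand.

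We define projections ${\overline{e}}_{k, t}$ on~$H$
which preserve each summand.
First let $k \leq L$.
On $H_{n, \kp, \om}$,
if $k < n$ we let ${\overline{e}}_{k, t}$ act as
$\pi_n (\gm_g^{-1} (e_{k, t})) \otimes 1$,
for any $g$ with $\kp_n (g) = \kp$.
This does not depend on~$g$,
by Construction \ref{Cns_m}(\ref{I_Col_Perm}).
If $k \geq n$,
we let ${\overline{e}}_{k, t}$ act on $H_{n, \kp, \om}$
as $1$ if $t = \om_k$ and as $0$ otherwise.
On the last summand,
we let it act as $1$ for one fixed $t \in \Om_k$,
and as $0$ for the others.
For $k > L$ we make this last choice on all of~$H$.
The projections ${\overline{e}}_{k, t}$ commute with each other,
and $\sum_{t \in \Om_k} {\overline{e}}_{k, t} = 1$.

For $n \leq L$ and $\om \in T_n$,
set $E_{\om} = \prod_{k = n}^{L} {\overline{e}}_{k, \om_k}$.
We estimate its rank.
The summands $H_{k, \kp, \om'}$ with a given $k \leq n$
contribute $\sm_k \mu_k \prod_{j = k}^{n - 1} \card (\Om_j)$.
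Those with a given $k > n$ contribute at most
$\sm_k \mu_k = \mu_{k - 1} - \mu_k$,
since $\om'$ is then determined by~$\om$.
The last summand contributes at most $1 = \mu_L$.
Therefore, if $m_n > 0$, then~(\ref{Eq_mn}) gives
\begin{equation}\label{Eq_Rank}
\rank (E_{\om})
 \leq \mu_n + \sum_{k = 1}^{n} \sm_k \mu_k
      \prod_{j = k}^{n - 1} \card (\Om_j)
 = \frac{m_n \mu_n}{d_n + 1}.
\end{equation}

\smallskip

\emph{Step 2: Twisted evaluations.}
Let $I$ be the finite set of triples $i = (n, g, \om)$
such that $(n, g) \in \Ld$, $n \geq 1$, $m_n > 0$, and $\om \in T_n$.
Set
\[
Y_0 = \prod_{(n, g, \om) \in I} (\C P^{d_n})^{\mu_n}
\andeqn
M = C (Y_0, L (H)).
\]
We regard operators on $H$ as constant elements of~$M$.
For $i = (n, g, \om) \in I$,
let $\ld_i$ be the direct sum of the tautological line bundles
of the $\mu_n$ projective spaces which correspond to~$i$.
It is a subbundle of the trivial bundle
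with fiber $(\C^{d_n + 1})^{\oplus \mu_n}$,
and we also write $\ld_i$ for the projection on it.
Define a nonunital homomorphism $\rh_i \colon U \to M$ by
\[
\rh_i (a) = \pi_n (\gm_g^{-1} (a)) \otimes \ld_i,
\]
acting on the summand $H_{n, \kp_n (g), \om}$,
and set $P_i = \rh_i (1)$.
These objects have the following properties,
for $i = (n, g, \om)$ and $i' = (n', g', \om')$ in~$I$.
\begin{enumerate}
\item[(a)]
We have $P_i P_{*} = 0$.
If $i \neq i'$, then $P_i P_{i'} = 0$
unless $n = n'$ and $g W_n \cap g' W_n = \varnothing$.
\item[(b)]
We have $P_i \leq E_{\om}$.
For $k < n$ we have
${\overline{e}}_{k, t} P_i = P_i {\overline{e}}_{k, t} = \rh_i (e_{k, t})$,
and for $k \geq n$ the product ${\overline{e}}_{k, t} P_i$
is $P_i$ or~$0$.
\item[(c)]
As a homomorphism to $P_i M P_i$, the map $\rh_i$ satisfies $g \Dt_n$.
\item[(d)]
There is a projection $C_i \leq P_i$ such that
$\rh_i \bigl( \gm_g ( f ( | x_n | ) ) \bigr) C_i = C_i$
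and $E_{\om}$ is subequivalent to the direct sum of $m_n$ copies of~$C_i$.
\end{enumerate}
Property~(a) follows from Construction \ref{Cns_m}(\ref{I_Col_Far}),
and (b) and~(c) hold by definition.
For~(d), since $\| \pi_n (x_n) \| > \frac{1}{2}$,
there is a rank one projection $C$ on $H_n$
with $\pi_n ( f ( | x_n | ) ) C = C$.
Take $C_i = C \otimes \ld_i$.
A complex vector bundle of rank $d_n + 1$ over $\C P^{d_n}$
has a nowhere vanishing section.
So the direct sum of $d_n + 1$ copies of $\ld_i$
contains a trivial bundle of rank~$\mu_n$.
Since $E_{\om}$ is constant, (d) follows from~(\ref{Eq_Rank}).

We say that $i = (n, g, \om)$ \emph{covers} a site $(l, h)$
if $(l, h) \in g \Dt_n$.
This implies $l < n$ and $h \in g W_n$.
So, by~(a), the projections $P_i$ for those $i$ which cover a given site
are mutually orthogonal.
If $z$ is a generator at the site $(l, h)$,
we say that a value ${\overline{z}}$ is \emph{compatible}
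if it commutes with ${\overline{e}}_{k, t}$ for all $k \geq l$, and
\begin{equation}\label{Eq_Compat}
{\overline{z}} P_i = P_i {\overline{z}} = \rh_i (z)
\end{equation}
for every $i$ which covers $(l, h)$.

\smallskip

\emph{Step 3: The generators of level zero.}
For $i = (n, g, \om) \in I$ and $h \in G$, set
\[
r_h^{i} = \begin{cases}
 \rh_i (r_h) & h \in g W_n \\
 0 & {\mbox{otherwise}}
\end{cases}
\andeqn
q_{h, s}^{i} = \begin{cases}
 \rh_i (q_{h, s}) & h, \, h s \in g W_n \\
 0 & {\mbox{otherwise.}}
\end{cases}
\]
For fixed~$i$,
these projections satisfy Definition \ref{D_U}(\ref{I_U_Flow}).
They commute with all ${\overline{e}}_{k, t}$,
by~(b) and Definition \ref{D_U}(\ref{I_U_Tower}).

Since $g_0 \in G_0 \SM \{ 1 \}$,
there are distinct elements $g_0, g_1, \ldots, g_b = 1$ of~$G$,
with $b \geq 1$,
such that $s_j = g_j^{-1} g_{j + 1}$ is in $S$ for $j < b$.
Set $r_{g_j}^{*} = P_{*}$ for $0 \leq j \leq b$
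and $q_{g_j, s_j}^{*} = P_{*}$ for $0 \leq j < b$,
and let all other $r_h^{*}$ and $q_{h, s}^{*}$ be zero.
(Here the star is an index.)
This family also satisfies Definition \ref{D_U}(\ref{I_U_Flow}).
Now define
\[
{\overline{r}}_h = r_h^{*} + \sum_{i \in I} r_h^{i}
\andeqn
{\overline{q}}_{h, s} = q_{h, s}^{*} + \sum_{i \in I} q_{h, s}^{i}.
\]
An index $i = (n, g, \om)$ contributes to
${\overline{r}}_h$, ${\overline{q}}_{h, s}$,
or ${\overline{q}}_{h s^{-1}, s}$
only if $h \in g W_n$.
For fixed~$h$, the corresponding projections $P_i$ and $P_{*}$
are mutually orthogonal by~(a).
So ${\overline{r}}_h$ and ${\overline{q}}_{h, s}$ are projections
which satisfy Definition \ref{D_U}(\ref{I_U_Flow}).
If $i = (n, g, \om)$ covers $(0, h)$,
then $\{ h \} \cup h S \subset g W_n$,
so the same orthogonality gives~(\ref{Eq_Compat}).
Thus these values are compatible.

\smallskip

\emph{Step 4: The obstruction.}
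Define ${\overline{p}}_h^{\pm}$ as in~(\ref{Eq_ppm}).
The summand $P_{*}$ occurs in ${\overline{p}}_h^{+}$
exactly when $h = g_0$,
and in ${\overline{p}}_h^{-}$ exactly when $h = 1$.
Consider
\[
V = \bigoplus_{h \in F} {\overline{p}}_h^{+}
   \oplus \bigoplus_{h \in F \SM \{ 1 \}} {\overline{p}}_h^{-}.
\]
Since $g_0 \not\in F$, the summand $P_{*}$ does not occur in~$V$.
An index $i = (n, g, \om)$ contributes to ${\overline{p}}_h^{\pm}$
only if $h \in g W_n$,
and it then contributes at most $\dim (H_n)$ copies of~$\ld_i$.
Therefore $V$ is isomorphic to the direct sum,
over $i = (n, g, \om) \in I$,
of at most $2 \, \card (W_n) \dim (H_n) = d_n$ copies of~$\ld_i$.
Up to sign, the top Chern class of $V$
is thus a monomial in the standard generators
of the cohomology of the projective spaces,
in which each generator for a copy of $\C P^{d_n}$
has exponent at most~$d_n$.
It is nonzero.
Since $P_{*}$ is a trivial line bundle,
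the class $\xi = [V] - [P_{*}]$ has
$\deg (\xi) = \rank (V) = \rank (\xi) + 1$.
So $\xi$ is obstructed.

\smallskip

\emph{Step 5: The generators of positive level.}
We go through the sites of positive level in~$\Ld$
in order of nondecreasing level.
At each one we assign compatible values to the generators,
in such a way that the condition at that site holds.
In doing so, we apply Lemma~\ref{L_Amplify} finitely many times.
Each time, we replace $M$ by~$M'$,
and replace $\xi$ and all elements and maps constructed so far
by their images under~$\ph$,
without changing the notation.
This preserves (a)--(d), compatibility,
all relations and conditions which have already been arranged,
and the fact that $\xi$ is obstructed.

Suppose that we have arrived at $(l, h) \in \Ld$.
Let $J \subset I$ be the set of indices which cover $(l, h)$.
The element $\gm_h (x_l)$ is a polynomial
in generators at sites in $h \Dt_l$, their adjoints,
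and the $e_{k, t}$ with $k < l$.
All of these have values already.
Let $x \in M$ be the same polynomial in these values.
By compatibility,
$x$ commutes with $E_{\om}$ for all $\om \in T_l$.
If $i \in J$,
then $i$ covers every site in $h \Dt_l$, by~(\ref{Eq_Closed}).
If $i = (l, h, \om) \in I$, this is true by definition.
In both cases, (b) and~(\ref{Eq_Compat}) give
\begin{equation}\label{Eq_xP}
x P_i = P_i x = \rh_i (\gm_h (x_l)).
\end{equation}
For $\om \in T_l$ set
\[
Q_{\om} = E_{\om} \Bigl( 1 - \sum_{i \in J} P_i \Bigr).
\]
By~(b), this is a projection.
The projections $P_i$, for $i \in J$, and $Q_{\om}$, for $\om \in T_l$,
add up to~$1$ and commute with~$x$.
For each generator $z$ at $(l, h)$,
we will take
\begin{equation}\label{Eq_Value}
{\overline{z}} = \sum_{i \in J} \rh_i (z) + \sum_{\om \in T_l} z_{\om},
\end{equation}
with $z_{\om} \in Q_{\om} M Q_{\om}$
a unitary, a projection, or a contraction, according to the type of~$z$.
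Any such value is compatible.
Indeed, (\ref{Eq_Compat}) is clear.
For $k \geq l$,
the projection ${\overline{e}}_{k, t}$ acts as a scalar on $Q_{\om}$.
By~(b), on $P_i$ it acts either as a scalar or as $\rh_i (e_{k, t})$,
which commutes with $\rh_i (z)$ by Definition \ref{D_U}(\ref{I_U_Tower}).

By (c) and~(\ref{Eq_xP}),
the condition at $(l, h)$ then holds on the summand $P_i$
for each $i \in J$.
It remains to choose the elements $z_{\om}$
so that it holds on each summand~$Q_{\om}$.

Suppose that $m_l > 0$, and let $i = (l, h, \om)$.
The indices in $J$ have first coordinate greater than~$l$,
so $C_i \leq P_i \leq Q_{\om}$ by (a) and~(b).
By (d) and~(\ref{Eq_xP}), we have $f ( | x | ) C_i = C_i$.
Since $Q_{\om} \leq E_{\om}$,
property~(d) also provides
$w_1, w_2, \ldots, w_{m_l} \in C_i M Q_{\om}$
such that $\sum_{j = 1}^{m_l} w_j^* w_j = Q_{\om}$.
These are contractions in $Q_{\om} M Q_{\om}$.
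Take $(c_{l, h})_{\om} = C_i$,
take $(w_{l, h, j})_{\om} = w_j$ for $j \leq m_l$,
and take $(w_{l, h, j})_{\om} = 0$ for $j > m_l$.
Then~(\ref{Eq_CondFull}) holds on~$Q_{\om}$.
If $m_l = 0$, take all of these elements to be zero.

Finally, for each $\om \in T_l$ in turn,
apply Lemma~\ref{L_Amplify}
to $Q_{\om}$ and $Q_{\om} x$, with $\ep = \frac{1}{l}$,
and let $(v_{l, h})_{\om}$ be the resulting unitary.
Then~(\ref{Eq_CondSR}) holds on~$Q_{\om}$.
This completes the construction at $(l, h)$.

\smallskip

\emph{Step 6: Conclusion.}
At the sites of positive level which are not in~$\Ld$,
give the unitary generator the value~$1$
and the other generators the value~$0$.
All the relations in Definition~\ref{D_U} now hold.
So we get a homomorphism $\ps$ from $U$ to the final algebra~$M$,
and $\ps$ satisfies~$\Ld$.
We have $0 \neq P_{*} \leq \ps (p_{g_0}^{+})$
and $P_{*} \leq \ps (p_1^{-})$.
If $\ps (p_1^{-}) \precsim_M V$,
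then $\xi = [V] - [P_{*}]$ would be the class of a vector bundle.
This is impossible because $\xi$ is obstructed.
\end{proof}

\section{Structural properties of the coefficient algebra}\label{Sec_D}

From now on we use the same notation for elements of~$U$
and their images in~$D$.
Proposition~\ref{P_Model} implies that $\| 1 \|_{*} = 1$,
so $D$ is a nonzero separable unital C*-algebra.

\begin{prp}\label{P_Dtsr}
The algebra $D$ is simple,
and has stable rank one, Property~(SP), and a tracial state.
\end{prp}

\begin{proof}
Let $a \in D$ and let $\ep > 0$.
Choose $n$ such that $\| x_n - a \| < \ep$ and $\frac{1}{n} < \ep$.
By~(\ref{Eq_CondSR}),
the invertible element $v_{n, 1} ( | x_n | + \ep )$
is within $3 \ep$ of~$a$.
So $\tsr (D) = 1$.

Next, let $a \in D$ be positive with $\| a \| = 1$.
Choose $n$ such that $\bigl\| | x_n | - a \bigr\| < \frac{1}{4}$.
Then $\| x_n \|_{\Dt_n} \geq \| x_n \|_{*} > \frac{1}{2}$,
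so $m_n > 0$ by Construction~\ref{Cns_m}.
By~(\ref{Eq_CondFull}),
the projection $c_{n, 1}$ is full in~$D$, and
\[
c_{n, 1} \precsim_D f ( | x_n | )
 \precsim_D \bigl( | x_n | - \tfrac{1}{4} \bigr)_{+}
 \precsim_D a.
\]
Thus $a$ is full,
and ${\overline{a D a}}$ contains a nonzero projection.
So $D$ is simple and has Property~(SP).

For each finite set $\Ld$ of sites,
choose a finite dimensional representation of $U$ which satisfies~$\Ld$,
and compose it with the normalized trace.
A weak* cluster point of the resulting net
is a tracial state on $U$ which is dominated by $\| \cdot \|_{*}$.
It therefore descends to~$D$.
\end{proof}

\begin{prp}\label{P_Thin}
In~$D$ we have $p_1^{+} \neq 0$,
and for every finite set $F \subset G$ we have
\[
p_1^{-} \not\precsim_D
 \bigoplus_{h \in F} p_h^{+}
   \oplus \bigoplus_{h \in F \SM \{ 1 \}} p_h^{-}.
\]
\end{prp}

\begin{proof}
We may assume that $1 \in F$.
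Since $G_0$ is infinite, there is $g_0 \in G_0 \SM F$.
By Proposition~\ref{P_Model} and~(\ref{Eq_Dominated}),
we have $\| p_{g_0}^{+} \|_{\Ld} = 1$ for all~$\Ld$.
So $p_{g_0}^{+} \neq 0$ in~$D$, whence $p_1^{+} \neq 0$.

Suppose that the subequivalence holds.
By~(\ref{Eq_Subeq}), there are $a_h, b_h \in U$ such that
\[
y = p_1^{-} - \sum_{h \in F} a_h^* p_h^{+} a_h
    - \sum_{h \in F \SM \{ 1 \}} b_h^* p_h^{-} b_h
\]
satisfies $\| y \|_{*} < 1$.
Choose a finite set $\Ld$ of sites with $\| y \|_{\Ld} < 1$,
and let $\ps$ be as in Proposition~\ref{P_Model}.
Then $\| \ps (y) \| < 1$ by~(\ref{Eq_Dominated}).
In view of~(\ref{Eq_Subeq}), this contradicts the choice of~$\ps$.
\end{proof}

\section{The crossed products}\label{Sec_CP}

\begin{proof}[Proof of Theorem~\ref{T_Main}]
Let $D$ and $\bt$ be as in Definition~\ref{D_D}.
The properties claimed for $D$ itself
are in Proposition~\ref{P_Dtsr}.

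If $g \neq 1$,
then $p_1^{-} \not\precsim_D p_g^{-} = \bt_g (p_1^{-})$
by Proposition~\ref{P_Thin}.
This proves~(\ref{I_Outer}).
For~(\ref{I_Towers}),
let $D_n$ be generated by the generators at sites of level at most~$n$
and the $e_{k, t}$ with $k \leq n$,
and send the characteristic function of $t \in \Om_n$ to~$e_{n, t}$.
Part~(\ref{I_Thin}), with $p = p_1^{+}$,
follows from Proposition~\ref{P_Thin} since $p_1^{-} \leq 1$.

We prove~(\ref{I_Canc}).
Set $B = \Cr \bigl( G, \, C (X, D), \, \af \bigr)$,
and identify $D$ with the constant functions in $C (X, D)$.
Set
\[
q = \sum_{s \in S} q_{1, s}
\andeqn
q' = \sum_{s \in S} q_{s^{-1}, s}.
\]
Both are sums of orthogonal projections,
and $q_{s^{-1}, s} = u_s^* q_{1, s} u_s$.
So $q$ and $q'$ are Murray-von Neumann equivalent in~$B$.
By~(\ref{Eq_ppm}),
\[
p_1^{-} + q = r_1 = p_1^{+} + q'.
\]
If $B$ had cancellation of projections,
then $p_1^{-}$ and $p_1^{+}$ would be equivalent in~$B$.
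But
\begin{equation}\label{Eq_NotInB}
p_1^{-} \not\precsim_B p_1^{+}.
\end{equation}
Otherwise, Lemma~\ref{L_Translates} would give a finite set $F \subset G$
with $p_1^{-} \precsim_{C (X, D)} \bigoplus_{h \in F} p_h^{+}$,
and evaluation at a point of~$X$
would contradict Proposition~\ref{P_Thin}.
So $B$ does not have cancellation.
Stable rank one implies cancellation,
by Propositions 6.4.1 and 6.5.1 of~\cite{Bl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Z}]
Apply Theorem~\ref{T_Main} with $G = \Z$ and $\Om_n = \Z / n! \Z$,
and write $\bt$ for the generating automorphism.
Let $k \in \N$.
For $n \geq k$,
summing the projections $e_{n, t}$ over the residue classes modulo~$k$
gives $k$ projections which add up to~$1$,
are cyclically permuted by~$\bt$,
and commute with~$D_n$.
So $\bt$ has the Rokhlin property,
with a single exact tower of any prescribed height.

The crossed product is simple by Theorem~3.1 of~\cite{Ks}.
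Since $\Z$ is amenable, $D$ has an invariant tracial state.
So the crossed product has a tracial state,
which is faithful by simplicity, and it is therefore stably finite.
By Theorem \ref{T_Main}(\ref{I_Canc}), with $X$ a point,
it does not have cancellation and its stable rank is at least two.
The reverse inequality is~(\ref{Eq_Rieffel}).
\end{proof}

We next consider the setting of~\cite{ABP}.
Following Definition~1.8 there,
a set of automorphisms of~$D$ is \emph{pseudoperiodic}
if for each nonzero $a \in D_{+}$
there is a nonzero $b \in D_{+}$
which is Cuntz subequivalent to $a$
and to the image of $a$ under every automorphism in the set.

\begin{cor}\label{C_ABP}
Let $D$ and $\bt$ be as in the proof of Theorem~\ref{T_Z}.
Let $h$ be any minimal homeomorphism of the Cantor set~$X$,
and define $\af \in \Aut (C (X, D))$ by
$\af (a) (x) = \bt \bigl( a (h^{-1} (x)) \bigr)$.
Then:
\begin{enumerate}
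\item\label{I_C_Pseudo}
The set $\{ \bt^n \colon n \in \Z \}$ is not pseudoperiodic.
\item\label{I_C_tsr}
The algebra $C (X, D)$ has stable rank one,
but $C^* \bigl( \Z, \, C (X, D), \, \af \bigr)$
is simple and has stable rank two.
\item\label{I_C_Large}
For $y \in X$, the orbit breaking subalgebra
$C^* \bigl( \Z, \, C (X, D), \, \af \bigr)_{ \{ y \} }$
of Definition~2.3 of~\cite{ABP}
is not centrally large in the crossed product.
\end{enumerate}
\end{cor}

\begin{proof}
Let $p$ be as in Theorem \ref{T_Main}(\ref{I_Thin}).
Suppose that $b \in D_{+}$ is nonzero
and $b \precsim_D \bt^n (p)$ for all~$n$.
Since $D$ is simple,
$1$ is subequivalent to the direct sum of some number $m$ of copies of~$b$.
Then $1 \precsim_D \bigoplus_{n = 1}^{m} \bt^n (p)$, a contradiction.
This is~(\ref{I_C_Pseudo}).

The algebra $C (X, D)$ is a direct limit
of finite direct sums of copies of~$D$,
so it has stable rank one.
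The crossed product is simple by Proposition~1.6 of~\cite{ABP}.
So~(\ref{I_C_tsr}) follows from Theorem \ref{T_Main}(\ref{I_Canc})
and~(\ref{Eq_Rieffel}).

The subalgebra in~(\ref{I_C_Large}) has stable rank one,
by Proposition~4.7 of~\cite{ABP}.
If it were centrally large,
then the crossed product would have stable rank one,
by Theorem~6.3 of~\cite{ArPh}.
\end{proof}

Thus pseudoperiodicity cannot be omitted
from the large subalgebra results of~\cite{ABP},
and Theorem~4.8 of~\cite{ABP} is false without its additional hypotheses,
even when $D$ has Property~(SP).

For nonamenable groups,
the same algebras give crossed products
which are neither stably finite nor purely infinite.
The first simple C*-algebra of this kind
was constructed by R{\o}rdam~\cite{Rr3}.
The next corollary applies, for example,
to the action of a nonabelian free group of finite rank on its boundary.

\begin{cor}\label{C_Dich}
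Let a countable group $G$ act minimally and topologically freely
on a compact metric space~$X$,
with no invariant Borel probability measure.
Then there is an action $\bt$ of $G$
on a simple separable unital C*-algebra $D$ with stable rank one
such that, for the diagonal action~$\af$,
the algebra $B = \Cr \bigl( G, \, C (X, D), \, \af \bigr)$
is simple, is not stably finite,
and contains a nonzero finite projection.
\end{cor}

\begin{proof}
The group $G$ is not amenable, so it is not locally finite.
Take $D$ and $\bt$ as in Definition~\ref{D_D},
with each $\Om_n$ a point.
Then $B$ is simple by Proposition~1.6 of~\cite{ABP}.
A stably finite unital C*-algebra has a normalized quasitrace~\cite{BH},
and the restriction to $C (X)$ of a normalized quasitrace on~$B$
would be an invariant probability measure.
So $B$ is not stably finite.
In a simple C*-algebra,
every projection is subequivalent to any given infinite projection.
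So the nonzero projection $p_1^{+}$ is finite, by~(\ref{Eq_NotInB}).
\end{proof}

\begin{rmk}\label{R_Sharp}
For actions with Rokhlin towers,
the hypothesis on $G$ in Theorem~\ref{T_Main} is best possible.
Let $G$ be countable and residually finite,
and take $\Om_n = G / N_n$,
for a decreasing sequence of normal subgroups of finite index
with trivial intersection.
Consider actions on unital C*-algebras with stable rank one
which have the property in Theorem \ref{T_Main}(\ref{I_Towers}).
Every finite subgroup of $G$ acts freely on $\Om_n$ for large~$n$,
so the restriction of such an action to a finite subgroup
has the Rokhlin property.
If $G$ is locally finite,
the crossed product is therefore a direct limit
of algebras with stable rank one, by~\cite{OP2}.
Thus these actions always preserve stable rank one
if and only if $G$ is locally finite.
\end{rmk}

\section{Open problems}\label{Sec_Qs}

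The unitaries obtained from Lemma~\ref{L_Amplify}
become more complicated as the set $F$ in Proposition~\ref{P_Model} grows.
Our construction therefore gives no uniform finite dimensional
approximations for them.

\begin{qst}\label{Q_Nuclear}
Is there an example as in Theorem~\ref{T_Z}
in which $D$ is nuclear, or even an AH~algebra?
\end{qst}

By Theorem \ref{T_Main}(\ref{I_Thin}),
our algebra $D$ has infinite radius of comparison,
since the values of the quasitraces of $D$ on the projections $\bt_g (p)$
have a common strictly positive lower bound.
It has many projections, but we have no control over its real rank.

\begin{qst}\label{Q_RR0}
Is there an example as in Theorem~\ref{T_Z}
in which $D$ has real rank zero?
\end{qst}

For $G = \Z^d$,
iterating~(\ref{Eq_Rieffel}) bounds the stable rank
of the crossed product by $d + 1$,
while our argument gives only the lower bound~$2$.

\begin{qst}\label{Q_Zd}
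Which stable ranks occur for crossed products
of simple unital C*-algebras with stable rank one
by actions of $\Z^d$ with the Rokhlin property?
\end{qst}

\end{document}
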